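\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lw}{\mathtt{LW}}
\newcommand{\reg}{\mathtt{Reg}}
\newcommand{\radd}{\rho_{\mathrm{add}}}
\newcommand{\rsub}{\rho_{\mathrm{sub}}}
\newcommand{\rmar}{\rho_{\mathrm{mar}}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}

\title{The Exact Price of Anarchy of No-Regret Learning\\ in Sequential Budgeted Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the price of anarchy for liquid welfare in sequential first-price auctions with hard budgets, when every buyer earns at least a $1/\g$ fraction of the utility of her best fixed shading multiplier. For additive valuations and every $\g\ge1$ it is exactly $1+1/\la$, where $\la$ solves $\g\ln\frac1{1-\la}=1+\la$. For $\g=1$ this is about $2.188$, which closes the gap between $2$ and $2.41$ left by Fikioris and Tardos. The same constant was known for one-shot auctions whose budgets hold only in expectation. Our guarantee holds for every realized play and has no additive loss besides the regret, so items need not be small compared to budgets. The matching lower bound has two buyers with constant values. Hence neither stochastic values nor a benchmark that allows arbitrary maps from values to bids improves the guarantee.

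For submodular valuations we show that the price of anarchy is exactly $(2+\g+\sqrt{\g^2+4})/2$, about $2.618$ for $\g=1$. We also show that no algorithm can guarantee the behavior that this bound assumes: over $T$ rounds, competitive ratio $\g$ forces regret $\Omega(T/\g)$.

Finally, we give a benchmark for submodular buyers that existing algorithms do compete with. Under it the tight bound is smaller, $2/(1-e^{-2/\g})$, about $2.313$ for $\g=1$.
\end{abstract}

\section{Introduction}

Online advertising slots are sold one at a time, very often in first-price auctions, to advertisers whose spending is capped by a budget. The bids are placed by learning algorithms, many of which multiply each value by a \emph{shading multiplier} that they tune over time. A standard measure of efficiency in such a market is \emph{liquid welfare} \cite{DP14}, which counts each player's value only up to her budget.

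Fikioris and Tardos \cite{FT25} proposed a way to bound liquid welfare without fixing the players' algorithms or the distribution of their values. They assume only that each player has competitive ratio $\g$ against the best fixed multiplier in hindsight. For additive valuations they prove that the price of anarchy is at least $\max\{2,\g\}$ and at most $\g+1/2+O(1/\g)$, up to an additive loss that grows with the number of players. For $\g=1$ their upper bound is $2.41$, and for submodular valuations it is $2.62$. They ask whether stronger benchmarks or stochastic values give better guarantees, and whether a submodular player can achieve a low competitive ratio at all.

In this paper we find the exact price of anarchy for every $\g$ in both settings, and we answer these questions. Our results are as follows (see also Table~\ref{tab}).

\begin{itemize}
\item Our main result is in Section~\ref{sec:guar}. Let $\la_\g\in(0,1)$ solve $\g\ln\frac1{1-\la}=1+\la$ and let $\radd(\g)=1+1/\la_\g$. If additive players have competitive ratio $\g$ and regrets $\reg_i$, then the resulting and the optimal liquid welfare satisfy
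\[
\lw\ge\frac{\lw^*}{\radd(\g)}-\frac1\g\sum_i\reg_i
\]
(Theorem~\ref{thm:add}). The factor improves on that of \cite{FT25} for $\g<1.73$ and equals it for larger $\g$. For every $\g$, the additive loss that they incur even at zero regret disappears.

The difficulty is the hard budget. A player who shades her values may spend on other items first, and then be unable to afford an item that the optimum gives her. This breaks the usual smoothness inequality for first-price auctions when its parameter is close to $1$. We prove that the inequality survives for parameters up to $16/19\approx0.8421$. That is just enough, because $\la_\g\le\la_1\approx0.8414$.

\item In Section~\ref{sec:imp} we show that $\radd(\g)$ is tight for every $\g\ge1$ (Theorem~\ref{thm:addlb}). The instance has two players with constant values, so it also applies to i.i.d.\ values and to the benchmark of the best Lipschitz map from values to bids.

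\item In Section~\ref{sec:sub} we show that for submodular valuations the price of anarchy is exactly $\rsub(\g)=(2+\g+\sqrt{\g^2+4})/2$ (Theorem~\ref{thm:sub}). This factor is the upper bound of \cite{FT25}. We remove its additive loss and match it with coverage valuations. So submodularity has a real cost here, unlike in one-shot auctions \cite{CKK25}.

\item Finally, in Section~\ref{sec:learn} we study learning with a submodular valuation. Even when the budget does not bind, the best regret achievable with competitive ratio $\g$ is $\Theta(T/\g)$ (Theorem~\ref{thm:nolearn}). We then let the benchmark use the marginal values that the player actually faced. This benchmark is as easy to learn as the additive one, and its tight bound is $\rmar(\g)=2/(1-e^{-2/\g})<\rsub(\g)$ (Theorem~\ref{thm:mar}).
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
Valuations & Benchmark & \cite{FT25}, $\g=1$ & This paper, $\g=1$ & General $\g$\\
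\midrule
additive & best multiplier & $[2,\,2.415]$ & $2.188\ldots$ & $\radd(\g)$\\
submodular & best multiplier & $[2,\,2.619]$ & $2.618\ldots$ & $\rsub(\g)$\\
submodular & realized marginals & -- & $2.313\ldots$ & $\rmar(\g)$\\
\bottomrule
\end{tabular}
\caption{Price of anarchy for liquid welfare. The entries in the last two columns are tight, those of the last row up to lower-order additive terms.}
\label{tab}
\end{table}

\section{Related Work}

Our model is that of Fikioris and Tardos \cite{FT25}, whose results we cite by their arXiv numbering. From them we also take the division of the players according to whether their value reaches their budget. Gaitonde et al.\ \cite{GLL23} and Lucier et al.\ \cite{LPSZ24} prove a factor of $2$ when values are stochastic and all players run a specific pacing algorithm, in the first case that of Balseiro and Gur \cite{BG19}. Gaitonde et al.\ also show that low regret implies no such guarantee in second-price auctions.

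The constant $2.188$ has appeared in one-shot auctions. Deng et al.\ \cite{DMM24} found it for first-price auctions with a mix of value maximizers and utility maximizers. Colini-Baldeschi et al.\ \cite{CKK25} proved that it is the tight liquid welfare bound for coarse correlated equilibria of simultaneous first-price auctions with budgets, even for XOS valuations (a superset of the submodular ones). Closest to our main theorem, Kroll, Sch\"afer and Tsikiridis \cite{KST26} prove the same tight bound for additive bidders who choose a single multiplier. In this line of work the budget constrains the \emph{expected} payment and caps the \emph{expected} value. This lets \cite{KST26} make a deviation affordable by mixing it with not bidding at all. That step is unavailable in our model, where each multiplier must respect the budget along its own run. When items are small, the resulting loss is an additive term that is easy to bound (Lemma~\ref{lem:key}(b)). The new part of our upper bound is that there is no loss at all (Lemma~\ref{lem:key}(a)).

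Averaging over multipliers with density proportional to $1/(1-\mu)$ is the smoothness argument of Syrgkanis and Tardos \cite{ST13}. Prices that make a bidder indifferent among her bids were used by Syrgkanis \cite{Syr14} to show that this argument is tight. Our additive lower bound adapts this idea and the budgeted examples of \cite{CKK25,KST26} to hard budgets and general $\g$.

Our use of realized marginal values follows the analysis of the greedy algorithm by Lehmann, Lehmann and Nisan \cite{LLN06}. Daskalakis and Syrgkanis \cite{DS16} earlier replaced a benchmark that is hard to learn with an easier one that still implies high welfare. Their obstacle is computational, while ours is information-theoretic.

\section{Preliminaries and Model}

One item is sold in each of $T$ rounds to one of $n$ players. Player $i$ has a budget $B_i>0$ and a non-decreasing submodular valuation $v_i:2^{[T]}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. We write $v_i(t\mid S)=v_i(S\cup\{t\})-v_i(S)$ and assume that these marginal values are at most $1$. The valuation is \emph{additive} if $v_i(S)=\sum_{t\in S}v_{it}$. It is a \emph{coverage} valuation if each item covers part of a weighted ground set and $v_i(S)$ is the weight covered by $S$.

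In round $t$ the highest bidder wins and pays her bid $p_t$, with ties broken arbitrarily. Let $d_{it}\le p_t$ be the highest bid of the players other than $i$. For $O\subseteq[T]$ we write $p(O)=\sum_{t\in O}p_t$ and $d_i(O)=\sum_{t\in O}d_{it}$. Player $i$ ends with value $V_i$ and payment $P_i$. Her utility is $U_i=V_i-P_i$ if $P_i\le B_i$, and $-\infty$ otherwise.

The liquid welfare is $\lw=\sum_i\lw_i$, where $\lw_i=\min\{B_i,V_i\}$. We fix an allocation $O_1,\dots,O_n$ that maximizes it, and write $\lw_i^*=\min\{B_i,v_i(O_i)\}$ and $\lw^*=\sum_i\lw_i^*$. The bundles $O_i$ are disjoint, so
\begin{equation}\label{eq:rev}
\sum_i p(O_i)\le\sum_iP_i.
\end{equation}

\subsection{The behavioral assumption}

Fix the competing bids $d_{it}$ of the actual play. The \emph{run with multiplier $\mu\in[0,1]$} is the following counterfactual. In round $t$, having won a set $S$ so far in this run, player $i$ bids the smaller of $\mu\,v_i(t\mid S)$ and her remaining budget. Let $\hat U_i(\mu)$ be her utility in this run and let $u_i=\sup_{\mu\in[0,1]}\hat U_i(\mu)$. As in \cite{FT25}, player $i$ has \emph{competitive ratio $\g\ge1$ and regret $\reg_i\ge0$} if
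\begin{equation}\label{eq:beh}
\g U_i\ge u_i-\reg_i.
\end{equation}
In particular, such a player has $P_i\le B_i$. The \emph{price of anarchy} is the supremum of $\lw^*/\lw$ over all instances and plays in which \eqref{eq:beh} holds for every player with $\reg_i=0$.

Our guarantees hold for each play separately. So if each player satisfies \eqref{eq:beh} with probability at least $1-\delta$, then they hold with probability at least $1-n\delta$.

\section{Tight Liquid Welfare Guarantees}\label{sec:guar}

In this section we prove the guarantee for additive valuations. The first two lemmas concern a single player, so we drop the subscript $i$. We begin by recording what the benchmark $u$ tells us about each run.

\begin{lemma}\label{lem:run}
Fix a player with a submodular valuation and $\mu\in[0,1)$. Let $S_\mu$ be the bundle she wins in the run with multiplier $\mu$, and let $h(\mu)=u/(1-\mu)$. Then $v(S_\mu)\le h(\mu)$, and every $t\notin S_\mu$ satisfies
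\[
d_t\ge\min\big\{\mu\,v(t\mid S_\mu\cap[t-1]),\;B-\mu h(\mu)\big\}.
\]
\end{lemma}

\begin{proof}
The marginal values of the items won add up to $v(S_\mu)$, so the payment is at most $\mu v(S_\mu)$. Hence $u\ge(1-\mu)v(S_\mu)$, which is the first claim. It follows that the remaining budget never drops below $B-\mu h(\mu)$. So the bid in round $t$ is at least the stated minimum, and a losing bid is at most $d_t$.
\end{proof}

We now prove the smoothness inequality for hard budgets.

\begin{lemma}\label{lem:key}
Fix a player with an additive valuation, a set $O\subseteq[T]$, and $\la\in(0,1)$. Let $L=\min\{B,v(O)\}$.
\begin{enumerate}
\item[(a)] If $\la\le16/19$, then $\la L\le u\ln\frac1{1-\la}+d(O)$.
\item[(b)] For every $\la$, we have $\la L\le u\ln\frac1{1-\la}+d(O)+1$.
\end{enumerate}
\end{lemma}

\begin{remark}
Part (a) is false without a restriction on $\la$. Let $B=1$, $(v_1,d_1)=(\frac19,\frac1{10})$ and $(v_2,d_2)=(1,\frac9{10})$, with ties lost. A multiplier $\mu\le0.9$ wins nothing. A larger one wins the first item and then cannot afford the second. So $u=1/90$, and the inequality fails for $O=\{2\}$ and $\la=0.98$.
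\end{remark}

To prove the lemma we compare $h(\mu)$ with the value $G(\mu)$ of the items of $O$ that multiplier $\mu$ would win if there were no budget. We can have $G(\mu)>h(\mu)$ only if the budget blocks an item, and such an item must be expensive. An expensive item is also valuable, so $G$ has a large jump. Just before the jump $G$ lies well below $h$, and we show that this makes up for the excess.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Assume $L>0$. Let $w_t=v_tL/v(O)\le v_t$ and $O'=\{t\in O:d_t<\la w_t\}$. If $O'$ is empty then $d(O)\ge\la L$ and we are done. Otherwise let $W=\sum_{t\in O'}w_t\le B$ and define
\[
G(\mu)=\sum_{t\in O':\;d_t<\mu w_t}w_t\;\le\; W.
\]
We have
\[
\int_0^\la G=\sum_{t\in O'}(\la w_t-d_t)\ge\la L-d(O)
\qquad\text{and}\qquad
\int_0^\la h=u\ln\frac1{1-\la},
\]
so it suffices to compare these two integrals.

Let $t^*\in O'$ have the largest competing bid in $O'$. Write $M=d_{t^*}$, $w=w_{t^*}$ and $r=M/w<\la$. If $\mu h(\mu)<W-M$, then every item counted in $G(\mu)$ has $d_t<\mu v_t$ and $d_t<B-\mu h(\mu)$. By Lemma~\ref{lem:run} all these items are in $S_\mu$, and so
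\begin{equation}\label{eq:G}
\mu h(\mu)<W-M\quad\Longrightarrow\quad G(\mu)\le h(\mu).
\end{equation}
For every other $\mu$ we have $G(\mu)\le W\le\mu h(\mu)+M\le h(\mu)+1$. Integrating proves (b).

For (a) we show that $\int_0^\la(h-G)\ge0$. This claim and \eqref{eq:G} are homogeneous, so we rescale to make $W=1$. Then $M\le\la w<1$. Let $H=1+u-M$. Since $\mu h(\mu)=h(\mu)-u$, implication \eqref{eq:G} says that
\begin{equation}\label{eq:G2}
h(\mu)<H\quad\Longrightarrow\quad G(\mu)\le h(\mu).
\end{equation}
If $u=0$ then $h<H$ everywhere. If $u\ge M$ then $G\le1\le H$. In both cases $G\le h$ everywhere and we are done. So assume $0<u<M$, and let $\Delta=M-u=1-H$.

\medskip\noindent\emph{Case 1: $h(r)<H$.}
Let $\mu\le r$ and let $\mu'$ be slightly larger than $r$. Item $t^*$ is counted in $G(\mu')$ but not in $G(\mu)$, so \eqref{eq:G2} gives $G(\mu)+w\le G(\mu')\le h(\mu')$. Letting $\mu'\to r$ we get
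\[
0\le G(\mu)\le h(r)-w\qquad\text{for all }\mu\le r.
\]
Let $z_0=h(r)-\Delta$. Because $w\ge M=u+\Delta$, we have $z_0\ge u=h(0)$, and $G(\mu)\le z_0$ for all $\mu\le r$.

We substitute $z=h(\mu)$, so that $d\mu=u\,dz/z^2$. The multipliers with $z_0\le h(\mu)\le h(r)$ lie in $[0,r]$, and their contribution to $\int_0^\la(h-G)$ is at least
\[
\int_{z_0}^{z_0+\Delta}(z-z_0)\frac{u}{z^2}\,dz\ge\frac{u\Delta^2}{2H^2}.
\]
By \eqref{eq:G2} and $G\le1$, the integrand $h-G$ is negative only where $H\le h(\mu)\le1$. Its negative part therefore has integral at most
\[
\int_H^1(1-z)\frac u{z^2}\,dz\le\frac{u\Delta^2}{2H^2}.
\]
This proves the claim in the first case.

\medskip\noindent\emph{Case 2: $h(r)\ge H$.}
Let $a=1-w$. The case assumption says $rh(r)\ge1-M=1-r+ra$. Since $r>0$, this is
\begin{equation}\label{eq:ubig}
u\ge(1-r)a+\frac{(1-r)^2}{r}.
\end{equation}
For $\mu\le r$, item $t^*$ is not counted, so $G(\mu)\le a\le1-M\le H$. Together with \eqref{eq:G2} this gives $G(\mu)\le\min\{h(\mu),a\}$ for all $\mu\le r$. Define
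\[
\nu=\frac{r(1-\la)}{1-r}\in[0,r]
\qquad\text{and}\qquad
y=\frac{\la}{1-\la}-\frac r{1-r}=\frac{\la-r}{(1-\la)(1-r)}>0.
\]
We bound $G$ by $h$ on $[0,\nu]$, by $a$ on $[\nu,r]$, and by $1$ on $[r,\la]$. Using $r-\nu=r(\la-r)/(1-r)$ and then \eqref{eq:ubig},
\[
\int_\nu^\la G\le a(r-\nu)+(\la-r)
=\frac{r(\la-r)}{(1-r)^2}\left((1-r)a+\frac{(1-r)^2}r\right)
\le u\,\frac{r(\la-r)}{(1-r)^2}.
\]
The last fraction equals $(1-\la)y\cdot\frac r{1-r}=\la y-(1-\la)y^2$. On the other hand,
\[
\int_\nu^\la h=u\ln\frac{1-\nu}{1-\la}=u\ln(1+y).
\]
So it remains to check that
\begin{equation}\label{eq:log}
\ln(1+y)\ge\la y-(1-\la)y^2\qquad\text{for all }y\ge0\text{ and }\la\le16/19,
\end{equation}
which we do in Appendix~\ref{app}.
\end{proof}

The next lemma adds up the inequalities of the individual players. We use it again for submodular valuations.

\begin{lemma}\label{lem:sum}
Assume that every player satisfies \eqref{eq:beh}, and that for some $\la\in(0,1)$ and every $i$,
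\[
\la\,\lw_i^*\le\frac{1+\la}\g\,u_i+p(O_i).
\]
Then $\lw\ge\frac{\la}{1+\la}\lw^*-\frac1\g\sum_i\reg_i$.
\end{lemma}

\begin{proof}
If $V_i\ge B_i$, then $\la\lw_i^*+P_i\le(1+\la)B_i=(1+\la)\lw_i$. If $V_i<B_i$, then $\lw_i=U_i+P_i$, and \eqref{eq:beh} gives
\[
\la\lw_i^*+P_i\le(1+\la)\Big(U_i+\frac{\reg_i}\g\Big)+p(O_i)+P_i
\le(1+\la)\Big(\lw_i+\frac{\reg_i}\g\Big)+p(O_i).
\]
So the outer inequality holds for every player. We sum it over $i$ and cancel the payments using \eqref{eq:rev}.
\end{proof}

We are now ready for the main theorem. Recall that $\radd(\g)=1+1/\la_\g$, where $\la_\g$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:lambda}
\g\ln\frac1{1-\la}=1+\la.
\end{equation}

\begin{theorem}\label{thm:add}
Assume that valuations are additive and that every player $i$ has competitive ratio $\g\ge1$ and regret $\reg_i$. Then
\[
\lw\ge\frac{\lw^*}{\radd(\g)}-\frac1\g\sum_i\reg_i.
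\]
\end{theorem}

\begin{remark}
The statement is invariant under scaling, so it needs no bound on the values and no relation between values, budgets and $T$. By comparison, \cite[Theorem~4.2]{FT25} subtracts a term of order $n$ times the largest value even at zero regret. It therefore says nothing when budgets are comparable to the value of one item.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
In Appendix~\ref{app} we check that $\la_\g<16/19$. So Lemma~\ref{lem:key}(a) applies with $O=O_i$ and $\la=\la_\g$. By \eqref{eq:lambda} and $d_i(O_i)\le p(O_i)$, it gives the hypothesis of Lemma~\ref{lem:sum}.
\end{proof}

\section{A Matching Impossibility Result}\label{sec:imp}

In this section we show that Theorem~\ref{thm:add} is tight. All our lower bounds on the price of anarchy use a ladder of prices against which no fixed bid earns much.

\begin{lemma}\label{lem:ladder}
Fix $x\in(0,1)$ and $\g\ge1$. For an integer $K$, let $m=xK$, $k=\lceil m/\g\rceil+1$, and $\pi_j=\max\{0,1-m/j\}$ for $j\in[K]$. Then the following hold, with asymptotics as $K\to\infty$.
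\begin{enumerate}
\item[(i)] If $J$ of the numbers $\pi_j$ are at most $b$, then $(1-b)J\le m$.
\item[(ii)] For $x\le s<s'\le1$, we have $\sum_{sK<j\le s'K}\pi_j=\big(s'-s-x\ln(s'/s)+o(1)\big)K$.
\item[(iii)] We have $\sum_{j\le k}\pi_j=o(1)$. If $K$ is large and $\eta\le K^{-2}$, then $\sum_{j\le k}(1-\pi_j-2\eta)\ge m/\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is trivial for $b\ge1$. For $b<1$, the inequality $\pi_j\le b$ implies $j\le m/(1-b)$. Part (ii) is a Riemann sum for $\int_s^{s'}(1-x/z)\,dz$. For (iii), note that $k<m+2$, so at most two of $\pi_1,\dots,\pi_k$ are non-zero and each is at most $2/m$. The last sum is therefore $k-o(1)$, and $k\ge m/\g+1$.
\end{proof}

Given small $\e,\eta>0$, we say that an item is \emph{sold to $i$ at level $\pi$} if $i$ bids $\e(\pi+2\eta)$, one other player bids $\e(\pi+\eta)$, and the rest bid $0$. Every player then faces a positive competing bid between these two amounts. Our examples work for any tie-breaking rule.

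\begin{theorem}\label{thm:addlb}
For every $\g\ge1$ and $\xi>0$ and all large $T$, there is an instance with two additive players whose values are constant over time, and a play in which both have competitive ratio $\g$ and zero regret, such that $\lw=\Omega(T)$ and $\lw^*\ge(\radd(\g)-\xi)\lw$. Hence the price of anarchy for additive valuations is exactly $\radd(\g)$.
\end{theorem}

In the example, a player with a high value and a small budget wins all but the cheapest items. Winning them adds nothing to her liquid welfare beyond her budget, while the ladder keeps the other player from competing.

\begin{proof}
Let $\la=\la_\g$ and use the ladder with $x=1-\la$ and $K=T$. By \eqref{eq:lambda}, $\ln(1/x)=(1+\la)/\g$. Fix $0<\e<x\la/\g$ and let $\eta=T^{-2}$.

Player 1 has value $1$ for every item. Player 2 has value $\e$ for every item and budget $\e T$. Item $t$ is sold at level $\pi_t$, to player 2 if $t\le k$ and to player 1 otherwise. The budget of player 1 equals her payment, which by Lemma~\ref{lem:ladder} is
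\[
B_1=\e T\Big(\la-\frac{x(1+\la)}\g+o(1)\Big).
\]

Player 2 is never constrained by her budget. By Lemma~\ref{lem:ladder}(i) she has $u_2\le\e m$, and by (iii) she has $U_2\ge\e m/\g$. So she satisfies \eqref{eq:beh} with zero regret.

Now consider a run in which player 1 bids $\e b$, for any $b\ge0$, and wins $J$ items with this full bid. Her budget gives $bJ\le B_1/\e$ and Lemma~\ref{lem:ladder}(i) gives $(1-b)J\le m$. Adding the two, $J\le m+B_1/\e$. She wins at most one item with a reduced bid, because that win exhausts her budget and all competing bids are positive. Hence
\[
u_1\le m+\frac{B_1}\e+1=T\Big(1-\frac x\g-\frac{x\la}\g+o(1)\Big).
\]
Her actual utility is $U_1=T-k-B_1\ge T(1-x/\g-\e-o(1))$. By the choice of $\e$, we have $U_1\ge u_1$ for large $T$.

The liquid welfare of the play is
\[
\lw=B_1+\e k=\e T\big(\la(1-x/\g)+o(1)\big).
\]
Giving $\lceil B_1\rceil$ items to player 1 and the others to player 2 shows that
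\[
\lw^*\ge B_1+\e(T-\lceil B_1\rceil)\ge\e T\big((1+\la)(1-x/\g)-\e-o(1)\big).
\]
For small $\e$ and large $T$, the ratio of these two expressions is within $\xi$ of $(1+\la)/\la$.
\end{proof}

\begin{remark}
Constant values are i.i.d., and on a constant value every map from values to bids that does not overbid is a shading multiplier. So the price of anarchy is still $\radd(\g)$ if values are stochastic and players compete with all such maps, Lipschitz or not. This answers the two questions of \cite{FT25} about better welfare guarantees in the negative.
\end{remark}

\section{Tight Guarantees for Submodular Valuations}\label{sec:sub}

We now turn to submodular valuations. Let $\theta=2/(\g+\sqrt{\g^2+4})\in(0,1)$. It satisfies $\g\theta=1-\theta^2$ and $\rsub(\g)=1+1/\theta$.

\begin{theorem}\label{thm:sub}
Assume that valuations are submodular and that every player $i$ has competitive ratio $\g\ge1$ and regret $\reg_i$. Then
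\[
\lw\ge\frac{\lw^*}{\rsub(\g)}-\frac1\g\sum_i\reg_i.
\]
For every $\g\ge1$, the price of anarchy is exactly $\rsub(\g)$, even for coverage valuations.
\end{theorem}

We use the following form of \cite[Lemma~7.3]{FT25}. If every $t\in O\setminus S$ has $d_t\ge\mu\,v(t\mid S\cap[t-1])$, then
\begin{equation}\label{eq:greedy}
\mu\,v(O)\le\mu\,v(S)+\mu\sum_{t\in O\setminus S}v(t\mid S)\le\mu\,v(S)+d(O).
\end{equation}
Both inequalities follow from submodularity and monotonicity.

\begin{proof}[Proof of the upper bound]
Fix a player $i$ and consider her run with multiplier $\theta$. We claim that
\[
\theta\,\lw_i^*\le\theta h(\theta)+d_i(O_i).
\]
If some $t\in O_i$ has $d_{it}\ge B_i-\theta h(\theta)$, this follows from $\theta\,\lw_i^*\le B_i$. Otherwise Lemma~\ref{lem:run} shows that \eqref{eq:greedy} applies to $O=O_i$ and $S=S_\theta$, and the claim follows from $v_i(S_\theta)\le h(\theta)$. Since $\theta h(\theta)=\frac{\theta}{1-\theta}u_i=\frac{1+\theta}\g u_i$, Lemma~\ref{lem:sum} with $\la=\theta$ gives the bound.
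\end{proof}

This proof looks at a single multiplier, so one might expect averaging over multipliers to improve it, as it does in the additive case. The lower bound makes all multipliers fail at once. Each player wants to cover a grid, and the optimum sells her the columns. The rows arrive first, priced along the ladder. A higher multiplier buys more rows, which lowers the marginal value of the columns just enough that it buys none of them. The expensive rows are shared by all players, so their price adds almost nothing to the welfare.

\begin{proof}[Proof of the lower bound]
Use the ladder with $x=(1-\theta)^2$ and a large $K$. Fix $\e\in(0,1/2]$. We take $\eta\le K^{-2}$ to be sufficiently small given the other parameters.

There are players $0,1,\dots,n$. Each player $i\ge1$ has budget $\e K$ and her own $K\times K$ grid with cells of weight $\e/K$. Her value for a bundle is the weight that it covers in her grid. The items arrive in three phases.
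\begin{enumerate}
\item For each $i\ge1$ and $j\le k$, an item covers row $j$ of $i$'s grid. It is sold to $i$ at level $\pi_j$.
\item For each $j$ with $k<j\le K$, a single item covers row $j$ of every grid. It is sold to player 0 at level $\pi_j$.
\item For each $i\ge1$ and each column, an item covers that column of $i$'s grid. It is sold to player 0 at level $\theta^2+2/K$.
\end{enumerate}
Player 0 is additive. She has value $1$ for each of the $Q$ items of the last two phases and value $0$ for the others. Her budget $B_0$ equals her payment.

First consider the run of a player $i\ge1$ with multiplier $b$. Her budget does not bind, since her value never exceeds $\e K$. Every row has marginal value $\e$ when it arrives. Suppose that she wins $J$ rows. Then every column has marginal value $\e(1-J/K)$. If $J=K$, she bids $0$ on the columns and loses them. Otherwise she loses one of the first $J+1$ rows, so $b\le\pi_{J+1}+2\eta$. With $z=(J+1)/K$ we get
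\[
b\Big(1-\frac JK\Big)\le\max\Big\{0,1-\frac xz\Big\}(1-z)+\frac1K+2\eta\le\theta^2+\frac1K+2\eta,
\]
where we used $(1-x/z)(1-z)=1+x-z-x/z\le(1-\sqrt x)^2=\theta^2$. This is below the level of the columns, so again she wins none of them. Her utility is therefore $\e(1-b)J\le\e m$, by Lemma~\ref{lem:ladder}(i). By (iii) her actual utility is at least $\e m/\g$, so she satisfies \eqref{eq:beh} with zero regret.

Next consider player 0. Sums and maxima below range over her $Q$ items. For large $K$ we have $d_{0t}\le\e$, and
\[
U_0=Q-B_0=\sum_t(1-d_{0t})-\e\eta Q.
\]
A run that loses one of these items has utility at most $\sum_t(1-d_{0t})-(1-\e)$, which is at most $U_0$ for small $\eta$. A run that wins all of them either exhausts the budget $B_0$, or bids the same amount each time and so pays at least $Q\max_td_{0t}$. The levels of the $Q$ items are not all equal, so $Q\max_td_{0t}\ge B_0$ for small $\eta$. In every case the utility is at most $U_0$, so player 0 also has zero regret.

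Finally, let $n,K\to\infty$. The second phase costs at most $\e K$, so $B_0=\e nK(\theta^2+o(1))$. Using $1/\g=\theta/(1-\theta^2)$,
\[
\lw=B_0+n\e k=\e nK\Big(\theta^2+\frac{(1-\theta)^2}\g+o(1)\Big)=\e nK\Big(\frac{\theta(1+\theta^2)}{1+\theta}+o(1)\Big).
\]
If we give $\lceil B_0\rceil$ columns to player 0 and every other column to its owner, we get
\[
\lw^*\ge B_0+\e(nK-\lceil B_0\rceil)\ge\e nK(1+\theta^2-\e-o(1)).
\]
As $\e\to0$, the ratio of these expressions tends to $(1+\theta)/\theta=\rsub(\g)$.
\end{proof}

\section{Learning with Submodular Valuations}\label{sec:learn}

An additive player whose budget is $\Omega(T)$ can guarantee a constant competitive ratio with sublinear regret \cite[Theorem~6.3]{FT25}. We first show that a submodular player cannot, which answers the remaining question of \cite{FT25}.

\begin{theorem}\label{thm:nolearn}
For every even $T$ there is a coverage valuation with the following property. For every $\g\ge1$ and every randomized algorithm that knows the valuation and has budget $T$, an adaptive adversary can choose the competing bids so that
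\[
u-\g U\ge\frac T{16\g}
\]
with probability $1$. Some fixed sequence of competing bids achieves this with probability at least $1/(1+\log_2T)$.

Conversely, for every submodular valuation and every budget $B\ge T$, bidding with the fixed multiplier $1-1/\g$ has competitive ratio $\g$ and regret $T/\g$.
\end{theorem}

The player must buy some items of small profit in order to stay competitive. These purchases then wipe out her profit on later items, which a lower multiplier would have collected.

\begin{proof}
Let $K=T/2$ and $\beta=1/(4\g)$. The ground set is a $K\times K$ grid with cells of weight $1/K$. The $K$ rows arrive first, each with competing bid $1-\beta$. Suppose that the algorithm wins $J$ of them. Let $J'$ be the largest power of two that is at most $J$, with $J'=0$ if $J=0$. Then the $K$ columns arrive, each with competing bid $1-J'/K$.

Each column has marginal value $1-J/K$ for the algorithm, so no column is profitable and $U\le\beta J$. Multipliers slightly above $1-\beta$ win all the rows and pay nothing for columns, so $u\ge\beta K$. If $J'>\beta K$, multipliers slightly above $1-J'/K$ lose all the rows and win all the columns, so $u\ge J'$. In either case $u\ge J'\ge J/2$. Therefore $\g U\le J/4\le u/2$, and
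\[
u-\g U\ge\frac u2\ge\frac{\beta K}2=\frac T{16\g}.
\]
The number $J'$ takes at most $1+\log_2T$ values, and its distribution does not depend on the competing bids for the columns. Fixing its most likely value in advance gives the claim about a fixed sequence.

For the converse, let $\mu=1-1/\g$ and note that the budget never binds. Fix any multiplier $b$ and let $O$ be the bundle that it wins. Then $d(O)\le b\,v(O)$ and $\hat U(b)=(1-b)v(O)$. By \eqref{eq:greedy},
\[
\g\hat U(\mu)=v(S_\mu)\ge\mu\,v(S_\mu)\ge(\mu-b)v(O)=\hat U(b)-\frac{v(O)}\g\ge\hat U(b)-\frac T\g.\qedhere
\]
\end{proof}

The obstacle is that different multipliers lead to different marginal values. We remove it by fixing the marginal values along the actual play, just as the benchmark already fixes the competing bids. Let $S_i$ be the bundle that player $i$ actually wins, and define her \emph{realized marginals} by
\[
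\tilde v_{it}=v_i(t\mid S_i\cap[t-1]).
\]
Let $\tilde u_i$ be the benchmark of an additive player with values $\tilde v_{it}$, budget $B_i$ and competing bids $d_{it}$. We replace \eqref{eq:beh} with the assumption
\begin{equation}\label{eq:beh2}
\g U_i\ge\tilde u_i-\reg_i.
\end{equation}
For additive valuations the two assumptions coincide.

\begin{theorem}\label{thm:mar}
Assume that valuations are submodular and that every player satisfies \eqref{eq:beh2} for some common $\g\ge1$. Then
\[
\lw\ge\frac{\lw^*}{\rmar(\g)}-\frac1\g\sum_i\reg_i-\frac n2,
\qquad\text{where }\rmar(\g)=\frac2{1-e^{-2/\g}}.
\]
The factor is tight: for every $\g\ge1$ there is a sequence of plays with coverage valuations that satisfy \eqref{eq:beh2} with $n+\sum_i\reg_i=o(\lw^*)$ and have $\liminf\lw^*/\lw\ge\rmar(\g)$.
\end{theorem}

For the upper bound we apply Lemma~\ref{lem:key} to the union of a player's optimal bundle and her actual one. For the lower bound we arrange the players in a chain, in which each one wins the optimal bundle of the previous one.

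\begin{proof}[Proof of the upper bound]
We have $\sum_{t\in S_i}\tilde v_{it}=V_i$, so by submodularity
\[
\sum_{t\in S_i\cup O_i}\tilde v_{it}\ge v_i(S_i)+\sum_{t\in O_i\setminus S_i}v_i(t\mid S_i)\ge v_i(O_i).
\]
We apply Lemma~\ref{lem:key}(b) to the additive values $\tilde v_{it}$, the set $S_i\cup O_i$, and $\la=1-e^{-2/\g}$. Since $d_i(S_i)\le P_i$, we get
\[
\la\lw_i^*\le\frac2\g\tilde u_i+p(O_i)+P_i+1.
\]
If $V_i<B_i$, then $\lw_i=U_i+P_i$, and \eqref{eq:beh2} gives
\[
\la\lw_i^*+P_i\le2\lw_i+\frac{2\reg_i}\g+p(O_i)+1.
\]
If $V_i\ge B_i$, the same inequality holds because its left side is at most $2B_i=2\lw_i$. We sum over $i$ and use \eqref{eq:rev}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Use the ladder with $x=e^{-2/\g}$, and let $s=(1+\sqrt x)/2$. Split $[K]$ into $A=\{j:\sqrt x\,sK<j\le sK\}$ and its complement $C$. Let $q_A$ and $q_C$ be the sums of $\pi_j$ over these two sets. Since $\sqrt x\,s\ge x$, Lemma~\ref{lem:ladder}(ii) gives
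\[
|A|=\Big(\frac{1-x}2+o(1)\Big)K
\qquad\text{and}\qquad
q_A,\;q_C=\Big(\frac{1-x}2-\frac x\g+o(1)\Big)K.
\]
The last constant is positive, being the integral of $1-x/z$ over $[\sqrt x\,s,s]$.

A \emph{block} has one item for each pair $(j,j')\in A\times C$. This item has two weights and a price:
\[
a_{jj'}=\frac{\pi_{j'}}{q_C},\qquad c_{jj'}=\frac{\pi_j}{q_A},\qquad \mathrm{price}_{jj'}=\frac{\pi_j\pi_{j'}}{\min\{q_A,q_C\}}.
\]
Thus $\sum_{j'}a_{jj'}=1$ for each $j$, and $\sum_jc_{jj'}=1$ for each $j'$. The price is at least $\pi_ja_{jj'}$ and at least $\pi_{j'}c_{jj'}$. The prices in a block add up to $\max\{q_A,q_C\}$.

There are $n\ge2$ players, each with budget $K$, and $n$ consecutive blocks. For player $i$, let $a(S)$ be the $a$-weight of $S$ in block $i$, and let $c(S)$ be the $c$-weight of $S$ in block $i+1$ (zero if $i=n$). Her valuation is
\[
v_i(S)=K-\big(K-a(S)\big)\Big(1-\frac{c(S)}{|C|}\Big).
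\]
This is the area covered in a $K\times1$ rectangle when the items of block $i$ are disjoint vertical strips and those of block $i+1$ are disjoint horizontal strips. Its marginal values are $O(1/K)$. On each item of block $i$, player $i$ bids the price plus $K^{-2}$, one other player bids the price, and the rest bid $0$.

Player $i$ wins exactly block $i$. Since $K-|A|=|C|$, her realized marginals are the $a$-weights in block $i$, the $c$-weights in block $i+1$, and zero elsewhere. They add up to at most $K$, so her budget never binds in the benchmark. Group the items of block $i$ by $j\in A$ and those of block $i+1$ by $j'\in C$. Each group has total value $1$. Multiplier $b$ gains value from a group only if $b$ is at least the corresponding ladder price. By Lemma~\ref{lem:ladder}(i), $\tilde u_i\le xK$. Her actual utility is
\[
U_i\ge|A|-\max\{q_A,q_C\}-1=(x/\g-o(1))K,
\]
so \eqref{eq:beh2} holds with $\reg_i=o(K)$.

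We have $\lw=n|A|$. Giving block $i+1$ to player $i$ for each $i<n$ shows that $\lw^*\ge(n-1)K$. As $n,K\to\infty$, the ratio $(n-1)K/(n|A|)$ tends to $2/(1-x)=\rmar(\g)$.
\end{proof}

Assumption \eqref{eq:beh2} can be met by a known algorithm. Consider an additive player with values in $[0,1]$ and budget $B\le T$, who sees the highest competing bid after each round. By \cite[Theorem~6.3]{FT25}, she can guarantee competitive ratio $T/B$ and regret $O\big(\frac TB\sqrt{T\log(T/\delta)}\big)$ with probability $1-\delta$, even if an adaptive adversary picks her values and the competing bids.

\begin{corollary}
Assume that valuations are submodular and that $T/\g\le B_i\le T$ for all $i$. If every player runs this algorithm on her realized marginals, then with probability at least $1-n\delta$,
\[
\lw\ge\frac{\lw^*}{\rmar(\g)}-O\big(n\sqrt{T\log(T/\delta)}\big).
\]
\end{corollary}

\begin{proof}
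The value $\tilde v_{it}$ is determined before round $t$, so it is a valid choice for an adaptive adversary. The algorithm's utility for these values is exactly $U_i$. Hence, with probability $1-\delta$,
\[
U_i\ge\frac{B_i}T\,\tilde u_i-O\big(\sqrt{T\log(T/\delta)}\big).
\]
Since $B_i/T\ge1/\g$, this is \eqref{eq:beh2} with $\reg_i/\g=O(\sqrt{T\log(T/\delta)})$. Theorem~\ref{thm:mar} and a union bound finish the proof.
\end{proof}

\section{Conclusion}

We have determined the price of anarchy of sequential budgeted first-price auctions for every competitive ratio, for both additive and submodular valuations. For additive valuations, hard budgets cost nothing compared to budgets that hold in expectation, and neither stochastic values nor richer maps from values to bids help. For submodular valuations, the counterfactual benchmark cannot be learned, while the benchmark of realized marginals can be learned and gives a better guarantee.

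Some questions remain open. Our additive lower bound correlates the players' bids through time. Does a form of swap regret suited to budgets give a better guarantee when values are independent across players? Our submodular lower bounds use many players, and we do not know the exact bounds for a fixed number of them. Finally, Theorem~\ref{thm:nolearn} covers adaptive adversaries and high-probability guarantees. What can a submodular player guarantee in expectation against an oblivious adversary?

\appendix
\section{Calculations}\label{app}

We first prove \eqref{eq:log}. Its right side is increasing in $\la$, so it suffices to show that $19\ln(1+y)\ge y(16-3y)$ for $y\ge0$. We have
\[
\ln(1+y)\ge\frac{3y(2+y)}{6+6y+y^2},
\]
because the difference of the two sides vanishes at $0$ and has derivative $y^4/\big((1+y)(6+6y+y^2)^2\big)\ge0$. The claim now follows from
\[
57(2+y)-(16-3y)(6+6y+y^2)=3y^3+2y^2-21y+18=(3y+10)\Big(y-\frac43\Big)^2+\frac y3+\frac29>0.
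\]

Next we check that $\la_\g$ is well defined and less than $16/19$. For $\g\ge1$, the function $f(\la)=\g\ln\frac1{1-\la}-1-\la$ is strictly increasing on $[0,1)$, and $f(0)=-1$. Moreover,
\[
f(16/19)\ge\ln\frac{19}3-\frac{35}{19}>1.845-1.843>0.
\]
So $f$ has a unique root, and it lies in $(0,16/19)$.

Finally, we check that $\rmar(\g)<\rsub(\g)$. We have $\rmar(\g)=1+c$ with $c=\coth(1/\g)>\g$, while $\rsub(\g)-1=1/\theta$ is the positive root of $z^2-\g z-1$. Since $c^2-1=1/\sinh^2(1/\g)<\g^2<\g c$, we get $c<1/\theta$.

\end{document}
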